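# Sharp bounds on causal effects from CPDAGs and PAGs with hidden confounding and background knowledge

Claude

*Autonomous unpublished manuscript*

**Abstract.** IDA lists the causal effects that agree with a Markov equivalence class and with background knowledge, assuming that there are no hidden confounders. We determine what becomes of this list under arbitrary hidden confounding. For discrete variables, we characterize the interventional distributions of all faithful hidden variable models that reproduce the data. They are given by a g-formula in which the nodes along certain chains follow an arbitrary policy whenever a treatment differs from its natural value. This holds for every CPDAG with required edges and every set of treatments, and for partial ancestral graphs (PAGs) under a condition on the children of the treatments. The possible effects form an interval, whose endpoints have a closed form for a single treatment. With two treatments, or without our condition, computing the endpoints is NP-hard even on fixed graphs. For linear Gaussian models we need no condition: in every PAG with required edges, the possible total effects of a treatment form a single point or the whole real line, and we determine which.

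## 1 INTRODUCTION

Conditional independences determine a causal graph only up to Markov equivalence. When all common causes are measured, the equivalence class is represented by a completed partially directed acyclic graph (CPDAG), which background knowledge can refine to a maximal PDAG (Meek, 1995a). An effect need not be identified from such a graph, but one knows exactly which values remain possible. Each DAG in the class contributes one, and the IDA algorithm and its extensions list them (Maathuis et al., 2009; Perković et al., 2017; Guo and Perković, 2021).

This list relies on the absence of hidden confounders, which observational data cannot confirm. Even a distribution that fits a CPDAG perfectly has infinitely many explanations with hidden variables. Perković et al. (2017) end by proposing IDA type methods that allow both hidden variables and background knowledge. The underlying question is which values of an effect are then possible.

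An example shows what the answer looks like. Let $X,Z,Y$ be binary with CPDAG $X-Z-Y$, and let
$$P(X{=}1)=0.5,\qquad P(Z{=}1\mid x)=0.2+0.6x,\qquad P(Y{=}1\mid z)=0.4+0.2z .$$
For $P(Y{=}1\mid do(X{=}1))$, the DAGs in the class give the values $0.50$ and $0.56$. The natural bounds of Manski (1990), which ignore the graph, give $[0.28,0.78]$.

Now suppose that a hidden variable determines the value that $X$ takes when left alone, and that $Z$ depends on it too. Then $Z$ can detect that $X$ has been overridden. This never happens in observational data, so the data say nothing about how $Z$ responds. Faithfulness prevents $Y$ from having the same ability, because $X$ and $Y$ are independent given $Z$. Letting $Z$ respond in the worst and in the best way gives
$$[\,0.28+0.5\cdot 0.4,\;\;0.28+0.5\cdot 0.6\,]=[0.48,\,0.58].$$
We will see that this is exactly the set of possible values. In general, one must find out which nodes can detect an intervention together, what each of them knows when it responds, and whether hidden variables can do anything else.

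Previous work on equivalence classes with hidden variables takes three routes. Complete algorithms decide whether an effect is identified from a PAG (Jaber et al., 2019; Chen and Mooij, 2026), but give no bounds when it is not. LV-IDA and its successors list the values from those members of the class in which covariate adjustment works (Malinsky and Spirtes, 2017; Wang et al., 2023). Closest to our work, Bellot (2024) derives analytic bounds that are valid for every PAG. They are not sharp in general: in our example his lower bound is $0.28$. He also shows that many diagrams in a class are redundant for bounding, but conjectures that many others must still be enumerated.

Sharp bounds are available for a single known diagram, through linear or polynomial programs over response functions (Balke and Pearl, 1997; Sachs et al., 2023; Duarte et al., 2024). Alvarez and Ferrando (2026) obtain them by backward induction in a sequential model with confounding within stages. To our knowledge, no explicit description of the identified set was known for equivalence classes, apart from identified effects and isolated examples.

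We fix notation in **Section 2**. **Section 3.1** contains our main result, the exact identified set for discrete variables. **Section 3.2** turns it into closed-form bounds and a semi-local algorithm, and **Section 3.3** shows why such formulas cannot be expected in all cases. **Section 4** solves the linear Gaussian problem for all PAGs, and **Section 5** states what remains open. The proofs are in the supplement.

## 2 PRELIMINARIES

**Mixed graphs.** An *acyclic directed mixed graph* (ADMG) on the observed nodes $\mathbf V$ has directed and bidirected edges and no directed cycle. Two nodes may be joined by one edge of each kind. We write $\mathrm{Pa}$ and $\mathrm{An}$ for parents and ancestors, extend these to sets by taking unions, and count each node among its ancestors. The endpoints of a bidirected edge are *spouses*.

**Districts.** The *districts* are the connected components of the bidirected part of the graph, and $\mathrm{Dis}(W)$ is the district of $W$. We put $\mathrm{Fa}(\mathbf D)=\mathbf D\cup\mathrm{Pa}(\mathbf D)$. A node without spouses is *solitary*, and we identify it with its district.

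**Paths and separation.** A non-endpoint of a path is a *collider* if both of its edges point into it. A path is *m-connecting* given $\mathbf S$ if its colliders are in $\mathrm{An}(\mathbf S)$ and its other nodes are outside $\mathbf S$. Nodes with no such path between them are *m-separated*. A path is *inducing* if every non-endpoint is a collider and an ancestor of an endpoint.

**MAGs and PAGs.** A *maximal ancestral graph* (MAG) is an ADMG in which no node is a spouse of one of its ancestors and the endpoints of every inducing path are adjacent (Richardson and Spirtes, 2002). The *MAG of* an ADMG joins the endpoints of each inducing path, with a tail at an endpoint if it is an ancestor of the other one and an arrowhead otherwise. MAGs with the same m-separations form a Markov equivalence class. Its *PAG* $\mathcal P$ shows the marks common to the class, and circles elsewhere. We do not consider selection bias.

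**Visible edges.** An edge $A\to B$ of a MAG is *visible* if some node not adjacent to $B$ has a path into $A$ whose non-endpoints, if any, are colliders and parents of $B$ (Zhang, 2008a). Otherwise it is *invisible*.

**Background knowledge and $\mathcal L$.** Background knowledge is a set $\mathbf R$ of required edges $A\to B$ between nodes adjacent in $\mathcal P$. Each states that $A$ is an ancestor of $B$. Following Zhang and Spirtes (2005), a *loyal equivalent graph* (LEG) is a MAG in the class whose only bidirected edges are those of $\mathcal P$. All LEGs have the same districts. We write $\mathcal L$ for the set of LEGs that contain $\mathbf R$. If $\mathcal P$ has no bidirected edge, then $\mathcal L$ is the set of DAGs represented by a maximal PDAG, as in Perković et al. (2017).

**Causal models.** A *model* with graph $\mathcal G$ consists of independent hidden variables $\mathbf U$ and equations $W=f_W(\mathrm{Pa}(W),\mathbf U)$. Two nodes whose equations use the same hidden variable must be spouses in $\mathcal G$. The number and ranges of the hidden variables are arbitrary. An edge permits a dependence but does not force one. Every DAG model with hidden variables can be put in this form (Evans, 2016).

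**Interventions and natural values.** Let $\mathbf X\subseteq\mathbf V$ be the *treatments*. For a configuration $\mathbf v$, let $\mathbf v^{\mathbf x}$ be $\mathbf v$ with its $\mathbf X$-coordinates replaced by $\mathbf x$. The *natural value* $W(\mathbf x)$ is the value of $f_W$ at the values that the parents of $W$ take under $do(\mathbf x)$ (Richardson and Robins, 2013). For $\mathbf Y$ disjoint from $\mathbf X$, the law of $\mathbf Y(\mathbf x)$ is $P(\mathbf y\mid do(\mathbf x))$.

**Identified sets.** Let $P$ be the observed distribution, with PAG $\mathcal P$. A model is *compatible* if it generates $P$, the m-separations of its graph are exactly the conditional independences of $P$, and its graph has the ancestral relations in $\mathbf R$. The *identified set* of a quantity is its range over all compatible models.

**District factors.** For a topological order $<$ of $\mathcal M\in\mathcal L$, put
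$$Q_{\mathbf D}(\mathbf v)=\prod_{W\in\mathbf D}P(v_W\mid\mathbf v_{<W})$$
(Tian and Pearl, 2002). This function does not depend on the order, and it involves only $\mathbf v_{\mathrm{Fa}(\mathbf D)}$ (Lemma A.4). For solitary $W$ it equals $P(v_W\mid\mathbf v_{\mathrm{Pa}(W)})$.

## 3 POSSIBLE CAUSAL EFFECTS UNDER HIDDEN CONFOUNDING

In this section the observed variables have finite ranges, $P$ is strictly positive, and at least one compatible model exists. If $\mathcal P$ has no bidirected edge, the last assumption just says that $\mathcal L\neq\emptyset$.

### 3.1 THE IDENTIFIED SET

We first describe which nodes can detect an intervention.

**Definition 3.1 (Leak map).** Let $\mathcal M\in\mathcal L$. For a district $\mathbf D$ and a node $W$, write $\mathbf D\prec W$ if $\mathrm{Fa}(\mathbf D)\subseteq\mathrm{Pa}(W)$ in $\mathcal M$. A *leak map* $s$ assigns to some of the districts $\mathbf D$ a solitary node $s(\mathbf D)$ with $\mathbf D\prec s(\mathbf D)$. A node $W$ is *above* $\mathbf D$, and $\mathbf D$ is *below* $W$, if $W=s^k(\mathbf D)$ for some $k\ge1$. We put
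$$\mathbf X_W=\{X\in\mathbf X: W\text{ is above }\mathrm{Dis}(X)\}.$$

If $W$ is above $\mathbf D$, then $\mathbf D\prec W$. Hence a leak map arranges the districts in a forest, and $\mathbf X_W\subseteq\mathrm{Pa}(W)$. One can think of $\mathbf X_W$ as the treatments whose natural values are known to $W$.

**Definition 3.2 (Policy).** A *policy* $\pi$ for $(\mathcal M,s)$ gives each solitary node $W$ a conditional distribution $\pi_W(w\mid\mathbf a,\mathbf b)$, where $\mathbf a$ is a value of $\mathrm{Pa}(W)$ and $\mathbf b$ is a value of $\mathbf X_W$. The only requirement is that
$$\pi_W(w\mid\mathbf a,\mathbf b)=P(w\mid\mathbf a)\quad\text{whenever }\mathbf b=\mathbf a_{\mathbf X_W}. \tag{1}$$
The policy defines, for each $\mathbf x$, the distribution
$$p^\pi_{\mathbf x}(\mathbf v)=\prod_{W\text{ solitary}}\pi_W\big(v_W\mid\mathbf v^{\mathbf x}_{\mathrm{Pa}(W)},\mathbf v_{\mathbf X_W}\big)\prod_{|\mathbf D|>1}Q_{\mathbf D}\big(\mathbf v_{\mathbf D},\mathbf v^{\mathbf x}_{\mathbf V\setminus\mathbf D}\big). \tag{2}$$

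In a DAG with the empty leak map, summing (2) over the natural values $\mathbf v_{\mathbf X}$ gives the usual g-formula.

**Definition 3.3 (Tame).** Let $\mathbf X,\mathbf Y\subseteq\mathbf V$. We call $(\mathcal P,\mathbf R)$ *tame* relative to $(\mathbf X,\mathbf Y)$ if, in every $\mathcal M\in\mathcal L$, every edge $X\to Z$ with $X\in\mathbf X$ and $Z\in\mathrm{An}(\mathbf Y)$ satisfies:

- **(T1)** $Z\notin\mathrm{Dis}(X)$;
- **(T2)** if $\mathrm{Dis}(X)\prec Z$, then $Z$ is solitary.

Tameness is a property of the PAG and the background knowledge, so it places no restriction on the compatible models. It holds whenever no possible child of a treatment is an endpoint of a bidirected edge of $\mathcal P$. In particular, it holds for all $\mathbf X$, $\mathbf Y$ and $\mathbf R$ when $P$ is faithful to a DAG.

**Theorem 3.4.** *Let $(\mathcal P,\mathbf R)$ be tame relative to $(\mathbf X,\mathbf Y)$, and let $(q_{\mathbf x})_{\mathbf x}$ be a family of distributions of $\mathbf Y$. The following are equivalent.*

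1. *There is a compatible model in which $\mathbf Y(\mathbf x)$ has law $q_{\mathbf x}$ for every $\mathbf x$.*
2. *There are $\mathcal M\in\mathcal L$, a leak map $s$ and a policy $\pi$ such that $q_{\mathbf x}$ is the $\mathbf Y$-margin of $p^\pi_{\mathbf x}$ for every $\mathbf x$.*

When $P$ is faithful to a DAG we may take $\mathbf X=\mathbf Y=\mathbf V$. The laws of $\mathbf V(\mathbf x)$ then determine the result of every intervention on every set of nodes. So however complicated the hidden structure is, no such experiment distinguishes it from a DAG in $\mathcal L$ with a forest of leaks.

By an *effect* we mean a quantity $\theta=\sum_{\mathbf x}E[h_{\mathbf x}(\mathbf Y(\mathbf x))]$ for given functions $h_{\mathbf x}$. This covers interventional probabilities and average treatment effects.

**Corollary 3.5.** *In the setting of Theorem 3.4, the identified set of every effect is a compact interval. Its endpoints are attained by policies that are deterministic wherever (1) does not apply.*

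Thus hidden confounding fills all gaps between the values listed by IDA, and may extend beyond them.

### 3.2 CLOSED-FORM BOUNDS FOR A SINGLE TREATMENT

Let $\mathbf X=\{X\}$ and $X\notin\mathbf Y$. A *chain* in $\mathcal M\in\mathcal L$ is a sequence of $k\ge0$ solitary nodes with $\mathrm{Dis}(X)\prec Z_1\prec\dots\prec Z_k$. Put $\mathbf I_j=\mathrm{Pa}(Z_j)$ for $j\le k$ and $\mathbf I_{k+1}=\mathbf V$. The remaining nodes fall into the blocks
$$\mathbf S_1=\mathbf I_1\setminus\{X\},\qquad \mathbf S_{j+1}=\mathbf I_{j+1}\setminus(\mathbf I_j\cup\{Z_j\}).$$
For a configuration $\mathbf v$ with $v_X=x$, define
$$r_x(\mathbf v)=\frac{h_x(\mathbf y)\,P(\mathbf v)}{\prod_{j=1}^kP(z_j\mid\mathbf i_j)}\;\sum_{x'\ne x}\frac{Q_{\mathrm{Dis}(X)}(\mathbf v^{x'})}{Q_{\mathrm{Dis}(X)}(\mathbf v)} .$$
If $X$ is solitary, the last sum is $(1-e)/e$, where $e=P(x\mid\mathbf v_{\mathrm{Pa}(X)})$ is the propensity score.

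**Theorem 3.6.** *Let $(\mathcal P,\mathbf R)$ be tame relative to $(X,\mathbf Y)$. The sharp upper bound on $\theta$ is the maximum, over all $\mathcal M\in\mathcal L$ and all chains in $\mathcal M$, of*
$$\sum_x\Big\{E\big[h_x(\mathbf Y)1_{X=x}\big]+\sum_{\mathbf s_1}\max_{z_1}\sum_{\mathbf s_2}\cdots\max_{z_k}\sum_{\mathbf s_{k+1}}r_x(\mathbf v)\Big\}. \tag{3}$$
*Replacing every maximum by a minimum gives the sharp lower bound.*

The inner expression is the backward induction formula for an influence diagram with perfect recall (Howard and Matheson, 2005). The worst hidden confounding therefore acts as an optimal dynamic treatment regime for $Z_1,\dots,Z_k$, applied to the units that would not have received $x$.

**Corollary 3.7.** *Suppose that $P$ is faithful to a DAG whose CPDAG is undirected, and that $\mathbf R=\emptyset$. Then the sharp upper bound is*
$$\max_{\mathbf K}\sum_x\Big\{E\big[h_x(\mathbf Y)1_{X=x}\big]+P(X\ne x)\max_{\mathbf k:\,k_X=x}E[h_x(\mathbf Y)\mid\mathbf k]\Big\},$$
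*where $\mathbf K$ ranges over the maximal cliques that contain $X$.*

Expression (3) depends on $\mathcal M$ only through the parent sets of $X,Z_1,\dots,Z_k$ (Lemma A.4). We can therefore avoid listing $\mathcal L$, with the device that Perković et al. (2017) use for semi-local IDA.

**Algorithm 1 (Semi-local sharp bounds).**

1. List all candidate chains, together with candidate parent sets of $X,Z_1,\dots,Z_k$ that agree with the arrowheads of $\mathcal P$, reading $\circ\!\!\to$ as $\to$.
2. Each candidate orients some of the $\circ\!\!-\!\!\circ$ edges. Keep it if the algorithm of Meek (1995a), run on the graph of $\circ\!\!-\!\!\circ$ edges, accepts these orientations together with those in $\mathbf R$.
3. Evaluate (3) and its lower analogue for each remaining candidate, and return the extremes.

Step 2 is exact by fact (F4) in the supplement. For $k\geq1$, the sets $\mathbf I_1,\dots,\mathbf I_k$ are nested, contain $\mathrm{Pa}(X)$, and consist of neighbors of $Z_k$, which is itself a neighbor of $X$. If $X$ and its neighbors have degree at most $d$, there are thus $2^{O(d\log d)}$ candidates, whatever the number of variables. Each is evaluated in time polynomial in the size of the table $P$.

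#### 3.2.1 Examples

In both examples $\theta=E[Y\mid do(x)]$, and we write $\mu=E[Y1_{X=x}]$.

**Example 3.8.** Take the undirected CPDAG on $X,A,B,Y$ in which only $X$ and $Y$ are non-adjacent, as in Figure 1 of Perković et al. (2017). Background knowledge tightens the bound as follows.

| Required edges | Sharp upper bound |
|---|---|
| none | $\mu+P(X\ne x)\max_{a,b}E[Y\mid a,b]$ |
| $A\to X$ | $\mu+\sum_aP(X\ne x,a)\max_bE[Y\mid a,b]$ |
| $A\to X$ and $B\to X$ | $E[Y]$ |

**Example 3.9.** Take the DAG $X\to Z_1\to L\to Z_2\to Y$ with the further edges $X\to Z_2$, $Z_1\to Z_2$ and $L\to Y$, and require all of its edges. The only maximal chain is $X\prec Z_1\prec Z_2$. The node $L$ cannot detect the intervention, but $Z_2$ can react to it. The sharp upper bound is
$$\mu+P(X\ne x)\max_{z_1}\sum_lP(l\mid z_1)\max_{z_2}E[Y\mid l,z_2].$$

### 3.3 LIMITS OF CLOSED-FORM BOUNDS

For a fixed tame graph and one treatment, Theorem 3.6 takes polynomial time. Consider the following MAGs, with $\mathbf R=\emptyset$ and $\mathbf Y=\{A,B,Z,W\}$.

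- $\mathcal M_1$ has edges $X\to Z\leftarrow A$ and $\tilde X\to W\leftarrow B$. It is tame, but has two treatments $X$ and $\tilde X$.
- $\mathcal M_2$ has edges $X\to Z\leftarrow A$ and $Z\leftrightarrow W\leftarrow B$. With treatment $X$, only (T2) fails.
- $\mathcal M_3$ is $\mathcal M_2$ with the further edges $A\to X\leftrightarrow W$. With treatment $X$, only (T1) fails.

**Theorem 3.10.** *For the PAG of each of $\mathcal M_1,\mathcal M_2,\mathcal M_3$, it is NP-hard to compute the sharp upper bound on $E[h(\mathbf Y)\mid do(\mathbf x)]$ from rational tables for $P$ and $h$.*

Unless P = NP, an efficiently computable formula can therefore dispense with none of the three hypotheses: a single treatment, (T1) and (T2).

## 4 POSSIBLE TOTAL EFFECTS IN LINEAR MODELS

IDA and LV-IDA are usually applied to linear models, and there we can treat every PAG. Let $P$ be a nondegenerate centered Gaussian distribution that is faithful to $\mathcal P$. A *linear model* with graph $\mathcal G$ is a system $\mathbf V=\Lambda\mathbf V+\varepsilon$ with Gaussian errors. The coefficients are supported on the directed edges, and distinct errors may be correlated only for spouses. The *total effect* of $\mathbf X$ on a node $Y\notin\mathbf X$ is the gradient of $\mathbf x\mapsto E[Y\mid do(\mathbf x)]$.

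We now allow any background knowledge that selects a nonempty set $\mathcal K$ of MAGs from the class. This includes arbitrary edge marks, as studied by Venkateswaran and Perković (2024). A linear model is compatible if it generates $P$ and its MAG is in $\mathcal K$.

**Definition 4.1 (Stable MAG).** Label each edge $A\to B$ of a MAG $\mathcal M$ with the coefficient of $A$ in the regression of $B$ on $\mathrm{Pa}(B)$. Let $\tau_{\mathcal M}(W)$ be the sum of the products of labels along all directed paths from $W$ to $Y$ that contain no treatment after their first node. In particular $\tau_{\mathcal M}(Y)=1$. We call $\mathcal M$ *stable* if $\tau_{\mathcal M}(Z)=0$ for every invisible edge $X\to Z$ with $X\in\mathbf X$ and $Z\notin\mathbf X$.

**Theorem 4.2.**

1. *If every $\mathcal M\in\mathcal K$ is stable, the identified set of the total effect is $\{(\tau_{\mathcal M}(X))_{X\in\mathbf X}:\mathcal M\in\mathcal K\}$.*
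2. *Otherwise it contains a line. For a single treatment it is $\mathbb R$.*
3. *If $\mathcal K$ consists of all MAGs in the class that contain $\mathbf R$, it suffices to check stability on $\mathcal L$, and the set in part 1 is a single point.*

Apart from exact cancellations, stability is the amenability condition of Perković et al. (2018): every proper causal path from $\mathbf X$ to $Y$ starts with a visible edge. In linear models this condition alone decides identification. The theorem also shows that if IDA returns two different values for a single treatment, then hidden confounding makes every real value possible.

**Example 4.3.** Take the MAG with edges $I\to X\to Z\to Y$, $J\to A\to Y$ and $X\leftrightarrow A\leftrightarrow Z$. It is the only LEG of its class, and $X\to Z$ is visible. So the linear total effect of $X$ on $Y$ is identified as a product of two regression coefficients. The effect is not identified nonparametrically, because $\{X,A,Z\}$ forms a hedge (Shpitser and Pearl, 2006). In particular there is no adjustment set.

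## 5 DISCUSSION

For discrete variables, our results settle what a CPDAG with required edges says about causal effects once causal sufficiency is dropped. They do the same for tame PAGs, and for a single treatment in every PAG under linear Gaussian assumptions.

We do not determine the nonparametric identified set when tameness fails. Theorem 3.10 shows that some such cases are hard, but others are easy, and we have no full classification. Valid bounds remain available, because a compatible model for $P$ induces a compatible model for each margin. One may therefore apply Theorem 3.4 to any tame margin containing $\mathbf X\cup\mathbf Y$.

All results concern the population distribution and assume faithfulness. Since (3) has the form of the value of an optimal treatment regime, methods of inference for such values are a natural starting point for finite samples.

# SUPPLEMENT

## A PRELIMINARIES

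We use the following known facts. An edge $A\to B$ is *covered* if $\mathrm{Pa}(B)=\mathrm{Pa}(A)\cup\{A\}$ and $A$ and $B$ have the same spouses.

**(F1)** (Richardson and Spirtes, 2002, Theorems 4.2 and 4.18.) Nodes $A,B$ of an ADMG can be m-separated if and only if no inducing path joins them. In that case $\mathrm{An}(\{A,B\})\setminus\{A,B\}$ separates them. An ADMG and its MAG have the same m-separations.

**(F2)** (Zhang and Spirtes, 2005, Proposition 2.) Every MAG is Markov equivalent to a LEG that contains all of its directed edges.

**(F3)** (Zhang and Spirtes, 2005, Lemma 2, Theorem 2 and its proof.) Reversing a covered edge, or making it bidirected, gives a Markov equivalent MAG. Any LEG can be turned into any other LEG of its class by successively reversing covered edges on which they differ. In particular, $\mathcal L$ is connected under such reversals.

**(F4)** (Zhang, 2008b, Theorem 2 and Lemma A.1.) The LEGs arise from $\mathcal P$ by turning each $\circ\!\!\to$ into $\to$ and orienting the $\circ\!\!-\!\!\circ$ edges without directed cycles or unshielded colliders. The components of the graph of $\circ\!\!-\!\!\circ$ edges are chordal and can be oriented independently. Nodes in the same component have the same spouses in $\mathcal P$.

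**(F5)** (Richardson, 2003.) If $P$ is Markov to an ADMG with topological order $<$, then $P(v_W\mid\mathbf v_{<W})$ depends only on the district of $W$ in the subgraph on the nodes up to $W$, and on the parents of that district.

**(F6)** (Richardson and Spirtes, 2002, Section 8.) Let a nondegenerate Gaussian $P$ be Markov to a MAG $\mathcal M$, and let $\Lambda_{\mathcal M}$ hold the coefficients of the regressions on parents. Then distinct coordinates of $\eta=(I-\Lambda_{\mathcal M})\mathbf V$ are uncorrelated unless they belong to spouses.

**Definition A.1 (Extension).** An *extension* of a MAG $\mathcal M$ is obtained by adding bidirected edges to $\mathcal M$ such that the endpoints of every inducing path are still adjacent in $\mathcal M$. It is *closed* if it contains $A\leftrightarrow B$ whenever it has a bidirected path between $A$ and $B$ inside $\mathrm{An}(\{A,B\})$.

The MAG of an extension of $\mathcal M$ is $\mathcal M$. Below, parents, ancestors and districts refer to $\mathcal M$ unless stated otherwise.

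**Lemma A.2.** *Let the ADMG $\mathcal G$ have the same m-separations as the MAG $\mathcal M$, and let all its directed edges be in $\mathcal M$. Then $\mathcal G$ is contained in a closed extension of $\mathcal M$.*

*Proof.* Together with (F2), this is a version of the reduction to LEGs in Bellot (2024).

Give $\bar{\mathcal G}$ the directed edges of $\mathcal M$, and the edge $A\leftrightarrow B$ whenever $\mathcal G$ has a bidirected path between $A$ and $B$ inside $\mathrm{An}(\{A,B\})$. Then $\bar{\mathcal G}$ contains $\mathcal G$, and concatenating such paths shows that it has the closure property.

Suppose that $\mathcal M$ has an edge between $A$ and $B$ that points into $B$. By (F1), $\mathcal G$ has an inducing path between them, and it lies inside $\mathrm{An}(\{A,B\})$. This path points into $B$. Otherwise acyclicity would make $B$ an ancestor of $A$ in $\mathcal G$, and hence in $\mathcal M$. If the edge is $A\leftrightarrow B$, the path is therefore bidirected. So $\bar{\mathcal G}$ contains $\mathcal M$.

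Now take an inducing path of $\bar{\mathcal G}$ between any nodes $A$ and $B$. Replace each edge by the corresponding path of $\mathcal G$, which preserves arrowheads. We get a walk in $\mathcal G$ inside $\mathrm{An}(\{A,B\})$ whose non-endpoints are all colliders. Removing loops leaves a path with the same properties. It is m-connecting given $\mathrm{An}(\{A,B\})\setminus\{A,B\}$, so $A$ and $B$ are adjacent in $\mathcal M$ by (F1). ∎

**Lemma A.3** (cf. Zhang, 2008a, Lemmas 9 and 10). *Let $A\to B$ be an edge of a MAG $\mathcal M$. If an extension contains $A\leftrightarrow B$, the edge is invisible. Conversely, if it is invisible, then adding $A\leftrightarrow B$ to $\mathcal M$ gives an extension.*

*Proof.* A path that witnesses visibility, followed by $A\leftrightarrow B$, is an inducing path with non-adjacent endpoints. This proves the first claim.

For the converse we argue as in Zhang and Spirtes (2005, Lemma 1). Let $\langle C_0,\dots,C_m=A,B,\dots\rangle$ be an inducing path through the new edge. If all $C_j$ are parents of $B$, shorten the path with $C_0\to B$. Otherwise let $C_j$ be the last one that is not. It is adjacent to $B$ by invisibility. The edge is not $B\to C_j$, because $C_{j+1}\to B$ and the edge from $C_j$ to $C_{j+1}$ points into $C_{j+1}$. So we can shorten the path with $C_j\leftrightarrow B$. Either way we obtain an inducing path of $\mathcal M$, whose endpoints are adjacent. ∎

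**Lemma A.4.** *The factor $Q_{\mathbf D}$ involves only $\mathbf v_{\mathrm{Fa}(\mathbf D)}$ and does not depend on the topological order. If $|\mathbf D|>1$, then $Q_{\mathbf D}$ and $\mathrm{Fa}(\mathbf D)$ are the same in all LEGs.*

*Proof.* The first claim follows from (F5). Any two topological orders are connected by swaps of consecutive nodes. A swap preserves the product of the two factors involved. If the nodes lie in different districts, (F5) makes them independent given their predecessors, so each factor is preserved.

For the last claim it suffices, by (F3), to reverse one covered edge. Its endpoints are consecutive in some topological order, and swapping them gives an order of the new graph. They are either both solitary or in the same district. In both cases $Q_{\mathbf D}$ and $\mathrm{Fa}(\mathbf D)$ are unchanged for $|\mathbf D|>1$. ∎

## B PROOFS FOR SECTION 3

### B.1 PROOF OF THEOREM 3.4

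Lemmas B.1–B.3 turn a model into a policy, and Lemmas B.4–B.6 turn a policy into a model. We call a model *separated for* $\mathcal M$ if it generates $P$ and its graph is an extension of $\mathcal M$ with the same districts as $\mathcal M$.

**Proof of Theorem 3.4.** Take a compatible model. Its MAG contains $\mathbf R$ and all directed edges of its graph. By (F2) and Lemma A.2, we may enlarge its graph to a closed extension of some $\mathcal M_0\in\mathcal L$. Lemma B.3 then gives (1) ⇒ (2).

Conversely, let $(\mathcal M,s,\pi)$ be given. A compatible model exists, so the preceding argument and Lemma B.4 give a separated model for some $\mathcal M_0\in\mathcal L$. Define $\mathcal M'$ by orienting the $\circ\!\!-\!\!\circ$ components of solitary nodes as in $\mathcal M$, and all other components as in $\mathcal M_0$. Then $\mathcal M'\in\mathcal L$ by (F4).

By (F3), $\mathcal M'$ arises from $\mathcal M_0$ by reversing covered edges between solitary nodes. So it has a separated model by Lemma B.5. Solitary nodes have the same parents in $\mathcal M$ and $\mathcal M'$. By Lemma A.4, $s$ and $\pi$ are therefore also a leak map and a policy for $\mathcal M'$, and they define the same distributions (2). Lemma B.6, applied to $\mathcal M'$, gives the required model. ∎

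We need some notation for the lemmas. For a model and a set $\mathbf S$, define the events
$$E_{\mathbf S}(\mathbf v)=\bigcap_{W\in\mathbf S}\{f_W(\mathbf v_{\mathrm{Pa}(W)},\mathbf U)=v_W\},\qquad E^{\mathbf x}_{\mathbf S}(\mathbf v)=\bigcap_{W\in\mathbf S}\{f_W(\mathbf v^{\mathbf x}_{\mathrm{Pa}(W)},\mathbf U)=v_W\}.$$
If $\mathbf S=\mathrm{An}(\mathbf S)$, these are the events $\mathbf S=\mathbf v_{\mathbf S}$ and $\mathbf S(\mathbf x)=\mathbf v_{\mathbf S}$. Always $\Pr(E_{\mathbf S}(\mathbf v))\ge P(\mathbf v)>0$.

We use a topological order that lists $\mathbf A=\mathrm{An}(\mathbf Y)$ first. Expanding the $Q_{\mathbf D}$ writes (2) as a product with one factor per node, which is a conditional distribution of that node given the earlier ones. The $\mathbf A$-margin of (2) is thus the product of the factors of the nodes in $\mathbf A$.

**Lemma B.1.** *Let $A\leftrightarrow B$ be an edge of a closed extension $\mathcal G$ of $\mathcal M$, with $\mathrm{Dis}(A)\ne\mathrm{Dis}(B)$. Then $\mathrm{Dis}(A)\prec B$ or $\mathrm{Dis}(B)\prec A$.*

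*Proof.* The two nodes are adjacent in $\mathcal M$ but are not spouses there, so say $A\to B$. Let $\mathbf S$ be the set of nodes in $\mathrm{Dis}(A)$ that are both parents and spouses of $B$ in $\mathcal G$. It contains $A$.

Let $C$ be a parent or a spouse in $\mathcal M$ of some $S\in\mathbf S$. Then $C\ne B$, and the edge from $C$ to $S$ followed by $S\leftrightarrow B$ is an inducing path. So $C$ is adjacent to $B$ in $\mathcal M$.

If $C\to S$, then $C$ is an ancestor of $B$, so $C\to B$. If $C\leftrightarrow S$, then $C\leftrightarrow B$ would merge the two districts, and $B\to C$ would make $S$ an ancestor of its spouse. So again $C\to B$, and closedness gives $C\in\mathbf S$. Hence $\mathbf S=\mathrm{Dis}(A)$ and $\mathrm{Fa}(\mathbf S)\subseteq\mathrm{Pa}(B)$. ∎

**Lemma B.2.** *Let $\mathcal G$ be a closed extension of $\mathcal M$. Let $\mathbf T(W)$ consist of $W$ and the nodes joined to $W$ by a bidirected path of $\mathcal G$ that contains no node after $W$. For each $C\in\mathbf T(W)\setminus\mathrm{Dis}(W)$, there is $W'\in\mathbf T(W)\cap\mathrm{Dis}(W)$ such that $C\leftrightarrow W'$ is in $\mathcal G$ and $\mathrm{Dis}(C)\prec W'$.*

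*Proof.* Take a shortest such path from $C$ to $W$. No non-endpoint is a parent of a neighbor on the path, since closedness would let us skip it. Nor is $W$ a parent of its neighbor, since $W$ comes last in the order. By Lemma B.1, only the first edge can join different districts, and $C$ is its parent end. Take $W'$ to be the second node. ∎

**Lemma B.3.** *Assume tameness, and let a model generate $P$ on a closed extension $\mathcal G$ of $\mathcal M\in\mathcal L$. Then there are a leak map and a policy such that, for all $\mathbf x$, the law of $\mathbf A(\mathbf x)$ is the $\mathbf A$-margin of $p^\pi_{\mathbf x}$.*

*Proof.* We adapt the factorization of Tian and Pearl (2002) to natural values. Fix $W\in\mathbf A$, write $\mathbf T=\mathbf T(W)\subseteq\mathbf A$, and put
$$\kappa_W=\Pr\big(E^{\mathbf x}_W(\mathbf v)\mid E^{\mathbf x}_{\mathbf T\setminus\{W\}}(\mathbf v)\big).$$
If the conditioning event is null, take $\kappa_W$ uniform in $v_W$. No hidden variable is used both in $\mathbf T$ and by an earlier node outside $\mathbf T$. So $\Pr(E^{\mathbf x}_{\le W}(\mathbf v))=\kappa_W\Pr(E^{\mathbf x}_{<W}(\mathbf v))$, and hence
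$$\Pr(\mathbf A(\mathbf x)=\mathbf v_{\mathbf A})=\prod_{W\in\mathbf A}\kappa_W .$$
The same argument without intervention gives, for every $\mathbf v'$,
$$\Pr\big(E_W(\mathbf v')\mid E_{\mathbf T\setminus\{W\}}(\mathbf v')\big)=P(v'_W\mid\mathbf v'_{<W}). \tag{4}$$
It remains to match each $\kappa_W$ with the factor of $W$ in (2).

*Nodes with spouses.* Let $\mathbf D=\mathrm{Dis}(W)$ have more than one node. By Lemma B.2 and (T2), $\mathbf T\setminus\mathbf D$ contains no treatment. By Lemma B.2, every parent of $\mathbf T$ is a parent of $\mathbf T\cap\mathbf D$. So by (T1), no treatment in $\mathbf D$ is a parent of $\mathbf T$.

Therefore $\mathbf v'=(\mathbf v_{\mathbf D},\mathbf v^{\mathbf x}_{\mathbf V\setminus\mathbf D})$ agrees with $\mathbf v$ on $\mathbf T$ and with $\mathbf v^{\mathbf x}$ on $\mathrm{Pa}(\mathbf T)$. Thus $E^{\mathbf x}_C(\mathbf v)=E_C(\mathbf v')$ for all $C\in\mathbf T$. Now (4) gives $\kappa_W=P(v'_W\mid\mathbf v'_{<W})$, which is the factor of $W$ in (2).

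*The leak map.* Call a solitary node $Z$ *attached* to a district $\mathbf D$ if $\mathbf D\prec Z$ and $Z$ has a spouse in $\mathbf D$ in the graph $\mathcal G$. Let $s(\mathbf D)$ be the first node attached to $\mathbf D$, if there is one.

We claim that every $Z$ attached to $\mathbf D$ is above $\mathbf D$. We use downward induction on the position of the last node of $\mathbf D$. Suppose that $Z'=s(\mathbf D)\ne Z$. A bidirected path of $\mathcal G$ runs from $Z'$ to $Z$ through $\mathbf D\subseteq\mathrm{Pa}(Z)$, so closedness gives $Z'\leftrightarrow Z$. Since $Z'<Z$, Lemma B.1 gives $Z'\prec Z$. So $Z$ is attached to $Z'$, and by induction it is above $Z'$. This proves the claim.

*Solitary nodes.* Let $W$ be solitary. By Lemma B.2, $W$ is attached to the district of every other node of $\mathbf T$. So these nodes and their parents lie in $\mathrm{Pa}(W)$, and the treatments in $\mathbf T\setminus\{W\}$ lie in $\mathbf X_W$. Hence $\kappa_W$ depends on $(\mathbf v,\mathbf x)$ only through $v_W$, $\mathbf v^{\mathbf x}_{\mathrm{Pa}(W)}$ and $\mathbf v_{\mathbf X_W}$. We take it as $\pi_W$.

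To check (1), suppose that $\mathbf v$ and $\mathbf x$ agree on $\mathbf X_W$. Let $\mathbf v'$ equal $\mathbf v^{\mathbf x}$, except that $v'_W=v_W$. Then $E^{\mathbf x}_C(\mathbf v)=E_C(\mathbf v')$ for all $C\in\mathbf T$. By (4) and (F5), $\kappa_W=P(v_W\mid\mathbf v^{\mathbf x}_{\mathrm{Pa}(W)})$, as required. For solitary $W\notin\mathbf A$ we take $\pi_W(w\mid\mathbf a,\mathbf b)=P(w\mid\mathbf a)$. ∎

**Lemma B.4.** *If a model generates $P$ on a closed extension $\mathcal G$ of $\mathcal M$, then there is a separated model for $\mathcal M$.*

*Proof.* The resampling step below is related to the splitting of hidden variables in Evans (2016).

We process the districts in the order of their last nodes. We maintain a model for $P$ on $\mathcal G$ in which no hidden variable is used both inside and outside a processed district. Let $\mathbf D$ be the next district, $\mathbf U_{\mathbf D}$ the hidden variables used in it, and $\mathbf N$ the nodes outside $\mathbf D$ that use any of them.

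Each $Z\in\mathbf N$ lies in an unprocessed district, which cannot consist of parents of a node of $\mathbf D$. So Lemma B.1 gives $\mathbf D\prec Z$. Any two nodes of $\mathbf N$ are joined by a bidirected path through $\mathbf D$, and so are spouses in $\mathcal G$ by closedness.

The event $E_{\mathbf D}(\mathbf v)$ involves only $\mathbf U_{\mathbf D}$ and $\mathbf v_{\mathrm{Fa}(\mathbf D)}$. Introduce a new independent hidden variable $U'$. It is a table with one entry for each value of $\mathbf v_{\mathrm{Fa}(\mathbf D)}$, drawn from the law of $\mathbf U_{\mathbf D}$ given $E_{\mathbf D}(\mathbf v)$. In place of $\mathbf U_{\mathbf D}$, let each $Z\in\mathbf N$ use the entry indexed by the values of $\mathrm{Fa}(\mathbf D)\subseteq\mathrm{Pa}(Z)$.

This is again a model on $\mathcal G$. In terms of probabilities in the previous model, it gives $\mathbf v$ the probability
$$\Pr(E_{\mathbf D}(\mathbf v))\,\Pr\big(E_{\mathbf V\setminus\mathbf D}(\mathbf v)\mid E_{\mathbf D}(\mathbf v)\big)=P(\mathbf v).$$
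Now $\mathbf U_{\mathbf D}$ is used only in $\mathbf D$, and $U'$ only in unprocessed districts. When all districts are processed, delete the bidirected edges between them. The resulting graph still contains $\mathcal M$, so it is an extension. ∎

In a separated model, different districts use independent hidden variables. So for every initial segment $\mathbf S$ of a district, in any topological order,
$$\Pr(E_{\mathbf S}(\mathbf v))=\prod_{W\in\mathbf S}P(v_W\mid\mathbf v_{<W}). \tag{5}$$

**Lemma B.5.** *Let $\mathcal M'$ arise from $\mathcal M$ by reversing a covered edge $A\to B$ between solitary nodes. If $\mathcal M$ has a separated model, so does $\mathcal M'$.*

*Proof.* Let $\mathbf C=\mathrm{Pa}(A)$. Generate $B$ from $P(b\mid\mathbf c)$ and $A$ from $P(a\mid b,\mathbf c)$ with new private hidden variables, and keep all other equations. By (5), the two nodes contribute the factor $P(a,b\mid\mathbf c)$ both before and after the change. So the distribution is still $P$.

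Consider an inducing path of the new graph that uses an edge outside $\mathcal M'$. Its non-endpoints lie in one district with more than one node. So they differ from $A$ and $B$, and the path avoids the reversed edge. Nodes other than $A$ and $B$ have the same descendants before and after a covered reversal. Hence the path was already inducing, and its endpoints are adjacent. ∎

**Lemma B.6.** *Assume tameness, and let $\mathcal M\in\mathcal L$ have a separated model. For every leak map and policy there is a compatible model in which, for all $\mathbf x$, the law of $\mathbf A(\mathbf x)$ is the $\mathbf A$-margin of $p^\pi_{\mathbf x}$.*

*Proof.* *The model.* Keep the equations of the nodes with spouses. Give each solitary $W$ a new hidden table with independent entries $U_W(\mathbf a,\mathbf b)\sim\pi_W(\cdot\mid\mathbf a,\mathbf b)$. Let $W$ also use the hidden variables of all districts below it. In topological order, define
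$$f_W(\mathbf a,\mathbf U)=U_W(\mathbf a,\mathbf b),\qquad\text{where } b_X=f_X(\mathbf a_{\mathrm{Pa}(X)},\mathbf U)\text{ for }X\in\mathbf X_W .$$
This is well defined. Indeed $\mathrm{Pa}(X)\subseteq\mathrm{Pa}(W)$, and $f_X$ uses only hidden variables of $\mathrm{Dis}(X)$ and of districts below it.

*Its distributions.* Without intervention $\mathbf b=\mathbf a_{\mathbf X_W}$, so (1) and (5) show that the model generates $\prod_{\mathbf D}Q_{\mathbf D}=P$.

Under $do(\mathbf x)$, the vector $\mathbf b$ holds the natural values of $\mathbf X_W$. The event $\mathbf A(\mathbf x)=\mathbf v_{\mathbf A}$ is therefore the intersection of the following independent events:

- $U_W(\mathbf v^{\mathbf x}_{\mathrm{Pa}(W)},\mathbf v_{\mathbf X_W})=v_W$, for each solitary $W\in\mathbf A$;
- $E^{\mathbf x}_{\mathbf D\cap\mathbf A}(\mathbf v)$, for each district with $|\mathbf D|>1$.

By (T1), the latter event equals $E_{\mathbf D\cap\mathbf A}(\mathbf v_{\mathbf D},\mathbf v^{\mathbf x}_{\mathbf V\setminus\mathbf D})$. By (5), the product of the probabilities is the $\mathbf A$-margin of (2).

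*Its graph.* We have added $C\leftrightarrow W$ whenever $W$ is above $\mathrm{Dis}(C)$. For compatibility it suffices to show that the result is an extension of $\mathcal M$. Take an inducing path that uses a new edge. Its bidirected edges form a subpath, and any remaining node is a parent of a node of this subpath.

Consecutive nodes of the subpath lie in districts that are equal or one above the other. The districts above a given one are totally ordered, so induction along the subpath shows that one of its districts is above all the others. As a new edge is used, this district is a solitary node $W$. Every other node of the path is then a parent of $W$. If $W$ were a non-endpoint, it would be an ancestor of one of its parents. So $W$ is an endpoint, and the endpoints are adjacent. ∎

### B.2 PROOFS OF THE BOUNDS

**Proof of Corollary 3.5.** For fixed $(\mathcal M,s)$ the policies form a compact convex set, and $\theta$ is affine in each $\pi_W$. So its range is a compact interval, with endpoints attained at policies of the stated kind. For fixed $\mathcal M$, all these intervals contain the value given by the empty leak map.

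By (F3), it remains to find a common value for two members of $\mathcal L$ that differ in a covered edge $A\to B$. If $A$ and $B$ have spouses, (2) is unchanged by Lemma A.4. Otherwise let $\mathbf C=\mathrm{Pa}(A)$, and take the leak map whose only value is $s(A)=B$. Let $B$ follow $P(b\mid a,\mathbf c)$, evaluated at the natural value of $A$. The two nodes then contribute $P(v_A,v_B\mid\mathbf v^{\mathbf x}_{\mathbf C})$ to (2). The symmetric choice in the reversed graph gives the same distributions. ∎

**Proof of Theorem 3.6.** We apply Theorem 3.4. Only the nodes above $\mathrm{Dis}(X)$ have any freedom. They form a chain, and every chain arises from a leak map. If $v_X=x$, then $p^\pi_x(\mathbf v)=P(\mathbf v)$, which gives the first term of (3). If $v_X=x'\ne x$, then
$$p^\pi_x(\mathbf v)=P(\mathbf v^x)\,\frac{Q_{\mathrm{Dis}(X)}(\mathbf v)}{Q_{\mathrm{Dis}(X)}(\mathbf v^x)}\prod_{j=1}^k\frac{\pi_{Z_j}(z_j\mid\mathbf v^x_{\mathbf I_j},x')}{P(z_j\mid\mathbf v^x_{\mathbf I_j})}. \tag{6}$$
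The distributions $\pi_{Z_j}$ in (6) are unconstrained. Since $X\in\mathbf I_j$, they can be chosen separately for each pair $(x,x')$.

Multiply (6) by $h_x$ and sum over $\mathbf s_{k+1}$. The factors $\pi_{Z_j}$ with $j<k$ are nonnegative functions of $\mathbf i_k$. So an optimal $\pi_{Z_k}$ picks, for each $\mathbf i_k$, a value $z_k$ that maximizes the remaining expression. Repeating this for $k-1,\dots,1$ gives the alternating sums and maxima.

After this, $x'$ enters only through the ratio of district factors. For $k\ge1$ this ratio is a nonnegative function of $(\mathbf s_1,x,x')$, so it commutes with all the maxima. We may therefore sum it over $x'$ first, which gives $r_x$. The lower bound follows by replacing $h_x$ with $-h_x$. ∎

**Proof of Corollary 3.7.** No DAG in $\mathcal L$ has an unshielded collider. So the last node of a chain, or $X$ if the chain is empty, lies together with its parents in a maximal clique $\mathbf K\ni X$. By (6), $p^\pi_x(\mathbf v)/P(\mathbf v^x)$ depends on $\mathbf v$ only through $\mathbf v_{\mathbf K}$. Given $\mathbf v_{\mathbf K}$, the other nodes thus have law $P(\cdot\mid\mathbf v^x_{\mathbf K})$. The event $v_X\ne x$ has probability $P(X\ne x)$, so the stated expression is an upper bound.

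Conversely, maximum cardinality search (Tarjan and Yannakakis, 1984) gives a DAG in $\mathcal L$ whose order begins with $X$ and continues with the rest of $\mathbf K$. These nodes form a chain. Sending them to a maximizing $\mathbf k$ attains the bound. ∎

### B.3 PROOF OF THEOREM 3.10

For an integer $n\times n$ matrix $(c_{ab})$, it is NP-hard to compute
$$\mathrm{OPT}=\max_{\alpha,\beta\in\{\pm1\}^n}\sum_{a,b}c_{ab}\alpha_a\beta_b$$
(Alon and Naor, 2006). We reduce from this problem, in the manner of hardness proofs for team decisions (Papadimitriou and Tsitsiklis, 1982). Put $\delta=1/(2+2\sum|c_{ab}|)$.

*The instance.* Each variable has two coordinates. The first coordinates follow a fixed positive rational distribution that is generated on $\mathcal M_i$ and is faithful to it. Such a distribution exists: replace each bidirected edge by a hidden parent and choose generic rational parameters (Meek, 1995b).

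The second coordinates, marked by primes, are independent of each other and of the first coordinates. Let $A',B'$ be uniform on $\{1,\dots,n\}$, and let $Z',W'$ be uniform signs. The second coordinate of each treatment is binary and equals $1$ with probability $\delta$. This distribution $P$ is positive and faithful to $\mathcal M_i$. Let $h=c_{A'B'}Z'W'$, and let $\mathbf x$ have all second coordinates equal to $1$. Write $\theta^+$ for the sharp upper bound.

*Upper bound.* Split the nodes into $\{A,X,Z\}$ and the rest. In every compatible model, the unshielded colliders ensure that $A$ and $B$ have no parents and that no directed edge joins the two sides. Let $\mathbf U_0$ be the hidden variables used on both sides. Neither $A$ nor $B$ uses them, because neither is adjacent to the other side.

Given $\mathbf U_0$, the two sides are therefore independent under $do(\mathbf x)$, and $A',B'$ are still uniform. The conditional mean of $h$ is $n^{-2}\sum c_{ab}\alpha_a\beta_b$ for some $\alpha,\beta\in[-1,1]^n$. Hence $n^2\theta^+\le\mathrm{OPT}$.

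*Lower bound.* Fix optimal signs $\alpha,\beta$. Let $Z$ use the hidden variable that generates $X'$. In $\mathcal M_1$, likewise let $W$ use the one that generates $\tilde X'$. The edges concerned are invisible, so Lemma A.3 allows this. Say that such a node is *alerted* if the natural and actual second coordinates of its treatment differ. If it is not alerted, let its second coordinate be a fresh uniform sign.

In $\mathcal M_1$, put $Z'=\alpha_{A'}$ and $W'=\beta_{B'}$ when the respective node is alerted. In $\mathcal M_2$ and $\mathcal M_3$, let $Z$ and $W$ share a hidden uniform sign $\sigma$. Put $W'=\sigma\beta_{B'}$ always, and $Z'=\sigma\alpha_{A'}$ when $Z$ is alerted.

These models generate $P$, and under $do(\mathbf x)$ each alert occurs independently with probability $1-\delta$. So $n^2\theta^+\ge(1-\delta)^2\,\mathrm{OPT}>\mathrm{OPT}-1$. Hence $\mathrm{OPT}=\lceil n^2\theta^+\rceil$. ∎

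## C PROOFS FOR SECTION 4

Write $\boldsymbol\tau_{\mathcal M}=(\tau_{\mathcal M}(X))_{X\in\mathbf X}$.

**Proof of Theorem 4.2.** By (F6), each $\mathcal M\in\mathcal K$ carries a compatible model with total effect $\boldsymbol\tau_{\mathcal M}$. Lemma C.1 now gives part 1, and Lemma C.2 gives part 2.

For part 3, suppose that all members of $\mathcal L$ are stable. By (F2) and Lemma C.1, every compatible model has total effect $\boldsymbol\tau_{\mathcal M}$ for some $\mathcal M\in\mathcal L$. Let $\mathcal M,\mathcal M'\in\mathcal L$ differ in a covered edge. Making this edge bidirected gives an equivalent MAG by (F3), which carries a linear model for $P$ by (F6). Its directed edges lie in both $\mathcal M$ and $\mathcal M'$, so Lemma C.1 gives $\boldsymbol\tau_{\mathcal M}=\boldsymbol\tau_{\mathcal M'}$. Since $\mathcal L$ is connected, the identified set is a single point. By part 2, all members of $\mathcal K$ are then stable. ∎

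Both lemmas use the following identity. Let $\mathbf m$ be a vector with $\mathbf m_{\mathbf X}=\mathbf x$, and put $\rho=(I-\Lambda_{\mathcal M})\mathbf m$. Solving the equations of the nodes outside $\mathbf X$ recursively gives
$$m_Y=\boldsymbol\tau_{\mathcal M}\cdot\mathbf x+\sum_{W\notin\mathbf X}\tau_{\mathcal M}(W)\rho_W . \tag{7}$$

**Lemma C.1.** *Let a linear model $\mathbf V=\Lambda\mathbf V+\varepsilon$ generate $P$. Suppose that its graph $\mathcal G$ has the m-separations of a stable MAG $\mathcal M$ in the class, and that all its directed edges are in $\mathcal M$. Then its total effect is $\boldsymbol\tau_{\mathcal M}$.*

*Proof.* Fix $W$ and put $\mathbf N=\mathrm{An}(W)\setminus\{W\}$. No node of $\mathbf N$ is a spouse of $W$ in $\mathcal M$. So by (F6), $\eta_W$ is the residual of $W$ after projection on the span of $\mathbf N$. This span is also the span of $\varepsilon_{\mathbf N}$, and it contains $W-\varepsilon_W$. Hence $\eta_W$ is the residual of $\varepsilon_W$ on $\varepsilon_{\mathbf N}$:
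$$\eta_W=\varepsilon_W+\sum_{C\in\mathbf N}\ell_{WC}\,\varepsilon_C .$$
Here $\ell_{WC}\ne0$ only if a bidirected path of $\mathcal G$ joins $C$ to $W$ inside $\mathrm{An}(W)$. By Lemmas A.2 and A.3, $C\to W$ is then an invisible edge of $\mathcal M$. Since $P$ is nondegenerate, we get $I-\Lambda_{\mathcal M}=L(I-\Lambda)$, where $L$ has unit diagonal and off-diagonal entries $\ell_{WC}$.

Let $\mathbf m=E[\mathbf V\mid do(\mathbf x)]$. Then $(I-\Lambda)\mathbf m$ vanishes outside $\mathbf X$. So for $W\notin\mathbf X$ we have $\rho_W=0$, unless an invisible edge leads from a treatment to $W$. In that case $\tau_{\mathcal M}(W)=0$ by stability. The sum in (7) therefore vanishes. ∎

**Lemma C.2.** *If $\mathcal M$ is not stable, then the total effects of the linear models for $P$ with MAG $\mathcal M$ include a line.*

*Proof.* Let $X\to Z$ be invisible, with $X\in\mathbf X$, $Z\notin\mathbf X$ and $\tau_{\mathcal M}(Z)\ne0$. Start from the model $\mathbf V=\Lambda_{\mathcal M}\mathbf V+\eta$. For $\lambda\in\mathbb R$, rewrite the equation of $Z$ as
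$$Z=(\Lambda_{\mathcal M}\mathbf V)_Z+\lambda\big(X-(\Lambda_{\mathcal M}\mathbf V)_X\big)+\varepsilon_Z,\qquad\varepsilon_Z=\eta_Z-\lambda\eta_X .$$
This leaves $P$ unchanged. It needs no new directed edge, because invisibility implies $\mathrm{Pa}(X)\subseteq\mathrm{Pa}(Z)$. The new error correlations join $Z$ to $X$ and to the spouses of $X$. By Lemmas A.3 and A.2, a closed extension of $\mathcal M$ contains $X\leftrightarrow Z$, and by closedness it contains the other new edges. So the model has MAG $\mathcal M$.

Let $\mathbf m$ be its mean under $do(\mathbf x)$. Then $\rho_W=0$ for $W\notin\mathbf X\cup\{Z\}$, and $\rho_Z=\lambda\rho_X$. The parents of $X$ descend from neither $X$ nor $Z$. Hence $\rho_X=\mathbf d\cdot\mathbf x$ for a vector $\mathbf d$ that does not depend on $\lambda$ and has $d_X=1$. By (7), the total effect is $\boldsymbol\tau_{\mathcal M}+\lambda\,\tau_{\mathcal M}(Z)\,\mathbf d$. ∎
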